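\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmA1}{Theorem A*}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Corollary D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MT}{\mathsf{MT}}
\newcommand{\Cob}{\mathbf{Cob}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hq}{/\!\!/}
\DeclareMathOperator{\Diff}{Diff}
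\DeclareMathOperator{\BDiff}{BDiff}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\holim}{holim}

\title{Stable Moduli Spaces of Handlebodies in Dimension Five and Above}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Pontryagin--Thom map
\[
\hocolim_{g\to\infty}\BDiff((D^{n+1}\times S^n)^{\natural g},D^{2n})\longrightarrow Q_0BO(2n+1)\langle n\rangle_+
\]
is acyclic for every $n\geq 2$. Botvinnik and Perlmutter proved that it is a homology equivalence for $n\geq4$, and later work reached $n=3$. The five-dimensional case is new. Our proof applies to general manifold triads and answers a question of Lobo Fernandes. We also show that homological stability for five-dimensional handlebodies fails in every positive degree.
\end{abstract}

\maketitle
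\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Galatius and Randal-Williams \cite{GRW14,GRW17} computed the stable homology of moduli spaces of manifolds in every even dimension. Botvinnik and Perlmutter \cite{BP} found an odd-dimensional counterpart for the handlebodies
\[
V^{2n+1}_g=(D^{n+1}\times S^n)^{\natural g},\qquad n\geq4,
\]
and expected it to hold for $n=2,3$ as well. The strongest result since then is due to Lobo Fernandes \cite{LF}. He treats general manifold triads for $n\geq3$, and reports that Krannich and Kupers had also obtained the case of seven-dimensional handlebodies. He asks whether his results hold in dimensions three and five, and whether his $1$-connectivity hypothesis is necessary.

The handlebody theorem for $n=0$ is the Barratt--Priddy--Quillen--Segal theorem, and for $n=1$ it was announced by Hatcher (see \cite[Section 1]{BP}). This leaves dimension five. There the boundary is a smooth $4$-manifold, so the Whitney trick and the $h$-cobordism theorem used in the earlier work are not available.

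\subsection{Main Theorem}
For $P\subset\partial N$, let $\Diff(N,P)$ be the group of diffeomorphisms of $N$ that are the identity near $P$. A map is \emph{acyclic} if it induces an isomorphism on homology with every local coefficient system on the target. We write $X\langle n\rangle$ for the $n$-connected cover of $X$.

\begin{thmA}
Let $n\geq2$. The Pontryagin--Thom map
\[
\hocolim_{g\to\infty}\BDiff(V_g^{2n+1},D^{2n})\longrightarrow Q_0BO(2n+1)\langle n\rangle_+
\]
is acyclic. In particular, it induces an isomorphism on integral homology.
\end{thmA}

For $n=2$ the target is $Q_0BSpin(5)_+$. Its rational cohomology is a polynomial ring with one generator of degree $4a+8b$ for each monomial $p_1^ap_2^b\neq1$.

For $n\geq4$, Perlmutter's stability theorem \cite{P} turns Theorem A into a computation of $H_k$ for each $g\geq2k+4$ \cite[Corollary B]{BP}. No statement of that kind holds in dimension five.

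\begin{thmB}
For every $k\geq1$ there are infinitely many $g$ such that
\[
H_k(\BDiff(V^5_g,D^4);\Z)\not\cong H_k(Q_0BSpin(5)_+;\Z).
\]
\end{thmB}

\subsection{Tangential structures and triads}\label{sub:triads}
Fix $\theta:B\to BO(2n+1)$. Let $\BDiff_\theta(N,P)$ be the homotopy quotient by $\Diff(N,P)$ of the space of bundle maps $TN\to\theta^*\gamma$ with a prescribed restriction to $P$.

\begin{thmA1}
Let $n\geq2$ and let $B$ be $n$-connected. The Pontryagin--Thom map
\[
\hocolim_{g\to\infty}\BDiff_\theta(V_g^{2n+1},D^{2n})\longrightarrow Q_0B_+
\]
is acyclic.
\end{thmA1}

We deduce this from a theorem about arbitrary triads. Let $(B,A)$ be a CW pair, and let $\theta^\partial$ be the homotopy pullback of $\theta|_A$ to $BO(2n)$. Let $\MT\theta$ be the Thom spectrum of $-\theta^*\gamma$, and put
\[
\MT\Theta=\operatorname{Cofibre}(\Sigma^{-1}\MT\theta^\partial\to\MT\theta).
\]
If $A=B$ then $\MT\Theta\simeq\Sigma^\infty B_+$ \cite[Proposition 3.1]{GMTW}.

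A \emph{triad} $(N;M,P)$ is a compact $(2n+1)$-manifold with $\partial N=M\cup P$ and $\partial M=M\cap P=\partial P$. We call $M$ the \emph{free face} and $P$ the \emph{fixed face}. A \emph{structure} on it is a bundle map $TN\to\theta^*\gamma$ that sends $M$ into $A$.

\begin{defn}
A structured triad is \emph{good} if $M\to A$ is $n$-connected and the map $N\cup_MA\to B$ from the homotopy pushout is $(n+1)$-connected. For a compact $2n$-manifold $P$ with a given structure, set
\[
\cN(P)=\coprod_{[N]}\{\text{good structures on $N$ extending that of $P$}\}\hq\Diff(N,P),
\]
where $N$ runs over triads with fixed face $P$, up to diffeomorphism relative to $P$.
\end{defn}

Goodness is the strong $n$-connectivity of \cite{LF}. Suppose that $\partial P\neq\emptyset$, and choose a half-ball $L\subset P$ centered on $\partial P$. We may assume that $L$ maps into $A$. Take a standard $n$-disk in $L\times[0,1]$ with boundary in $\partial P\times(0,1)$. Remove an open tubular neighborhood of it from $P\times[0,1]$ and declare the new boundary free. Gluing on the resulting cobordism defines
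\[
\sigma:\cN(P)\to\cN(P),\qquad N\mapsto N\natural V_1^{2n+1}.
\]
Let $\cN_\infty(P)$ be the mapping telescope of $\sigma$.

\begin{thmC}
Let $n\geq2$, let $A$ be path connected, and let $(B,A)$ be $1$-connected. If $\partial P$ and $\cN(P)$ are non-empty, then the Pontryagin--Thom map
$\cN_\infty(P)\to\Omega^\infty\MT\Theta$ is acyclic.
\end{thmC}

There is also a version without structures. Given a triad $(N;M,P)$, form the Moore--Postnikov factorizations of the Gauss map
\[
M\to A\to BO(2n+1),\qquad N\cup_MA\to B\to BO(2n+1),
\]
whose first maps are $n$-connected and $(n+1)$-connected respectively. Let $\Aut_P(\Theta)$ be the monoid of derived self-equivalences of $(B,A)$ over $BO(2n+1)$ and under $(P,\partial P)$.

\begin{thmD}
Let $n\geq2$. Suppose that $N$ is connected, $(N,M)$ is $1$-connected and $\partial P\neq\emptyset$. Then
\[
\hocolim_{g\to\infty}\BDiff(N\natural V_g^{2n+1},P)\longrightarrow(\Omega^\infty\MT\Theta)\hq\Aut_P(\Theta)
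\]
is acyclic onto the path component that it hits.
\end{thmD}

\begin{remark}
For $n\geq3$, Theorem C and Corollary D are due to Lobo Fernandes \cite{LF}. His version of Theorem C also allows boundary structures that are not pulled back from $BO(2n+1)$, which we do not consider. Proposition \ref{prop:sharp} shows that Theorem C is false for $n=1$, and false for every $n\geq2$ without the hypothesis on $(B,A)$. We make no claim about Corollary D for $n=1$.
\end{remark}

\subsection{Cobordism categories and outline of the proof}
Let $\Cob_\theta$ be the category of closed $2n$-dimensional $\theta$-manifolds and cobordisms. Let $\Cob_\theta^\kappa$ be the subcategory of cobordisms that are $\kappa$-connected relative to their incoming boundary. A handlebody is a morphism in $\Cob^n_\theta$ from its boundary to $\emptyset$. This suggests a homology fibre sequence
\[
\BDiff_\theta(V_\infty^{2n+1},D^{2n})\longrightarrow\BDiff_{\theta^\partial}((S^n\times S^n)^{\#\infty},D^{2n})\longrightarrow B\Cob^n_\theta .
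\]
The homology of the middle term is known from \cite{GRW17}, even when $2n=4$. We identify the base in Theorem \ref{thm:surgery}. For this we use a variant of the surgery on morphisms of \cite[Section 3]{GRW14}, carried one degree further, as was done for triads in \cite[Appendix A]{BP}.

Following Tillmann \cite{T} and \cite{GRW17,LF}, we obtain the fibre sequence by showing that gluing on cobordisms does not change the homology of $\cN_\infty(P)$. The new ingredient is the proof of this in the middle dimension. Drilling out an $n$-disk $D$ near $P$ defines an operator $\sigma_D$, and we use multiple disjunction \cite{GK} to prove
\begin{equation}\label{eq:intro}
(\sigma-\sigma_D)^{3i+1}=0\quad\text{on }H_i(\cN(P)).
\end{equation}
So inverting $\sigma$ inverts every $\sigma_D$. This use of an alternating sum is modeled on Scorichenko's argument in stable $K$-theory (see \cite{D}). The other handles are reduced to this case by resolving with parallel copies, as in \cite{MW,GRW17}. Every disk that we need to embed has codimension at least three, which is why the proof works in dimension five.

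\subsection{Organization}
Section \ref{sec:spaces} contains preliminaries. Section \ref{sec:disj} proves \eqref{eq:intro}, and Section \ref{sec:handles} deduces invariance under gluing. Section \ref{sec:surgery} determines $B\Cob^n_\theta$. Section \ref{sec:completion} proves Theorems C, A* and A and Corollary D. Section \ref{sec:unstable} derives Theorem B using work of Konno and Lin \cite{KL}.

\section{Spaces of Manifolds}\label{sec:spaces}

Unless stated otherwise, $n\geq2$, $d=2n+1$, and $(B,A)$ is as in Theorem C. We regard topological categories as $\infty$-categories when forming homotopy colimits. We often use that if $u$ is $(k-1)$-connected and $v\circ u$ is $k$-connected, then $v$ is $k$-connected.

\subsection{Cobordisms and Pontryagin--Thom maps}
A \emph{cobordism} $K:P\to Q$ is a structured triad with fixed face $P\sqcup Q$, where $P$ is incoming and $Q$ is outgoing. It is \emph{interior} if its free face is $\partial P\times[0,1]$. An interior cobordism is \emph{$n$-connected} if $(K,P)$ is. There are two kinds of elementary cobordism.
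\begin{itemize}
\item A \emph{handle of index $j$} is an interior cobordism with a single handle relative to $P$, of index $j$.
\item Let $Q=P\cup h$, where $h$ is a $2n$-dimensional $j$-handle that maps into $A$. Then $Q\times[0,1]$, with fixed face $P\times0\sqcup Q\times1$, is a \emph{half-handle of index $j$}.
\end{itemize}
Gluing on an $n$-connected interior cobordism preserves goodness. So does gluing on a half-handle of index $j\geq n$, since it attaches a $j$-cell to $M$ and does not change $N\cup_MA$.

We arrange that these cobordisms contain a product strip $L\times[0,1]$, so that they commute with $\sigma$. Cobordisms diffeomorphic to cylinders induce equivalences and will be suppressed. In particular, we may change structures by homotopies.

Let $\Omega(P)$ be the space of paths in $\Omega^{\infty-1}\MT\Theta$ from the basepoint to the Pontryagin--Thom point of $P$. Define $\Omega^\partial(P)$ in the same way from $\partial P$ and $\MT\theta^\partial$. If $\Omega(P)$ is non-empty, it is equivalent to $\Omega^\infty\MT\Theta$. The Pontryagin--Thom construction \cite{GMTW,Ge} assigns a point of $\Omega(P)$ to each structured triad, good or not, and turns gluing into concatenation of paths. By the definition of $\MT\Theta$, each closed $Q$ gives a fibre sequence
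\begin{equation}\label{eq:fibre}
\Omega(P\sqcup Q)\longrightarrow\Omega^\partial(P)\longrightarrow\Omega^{\infty-1}\MT\theta,
\end{equation}
with fibre taken over the point $Q$. The maps correspond to $N\mapsto M$ and $M\mapsto M\cup P$. Since $\sigma$ acts on these path spaces by equivalences, we identify them with their telescopes.

Let $\cM(P)$ be the moduli space of $\theta^\partial$-manifolds $M$ with boundary $\partial P$ for which $M\to A$ is $n$-connected. The source of $\theta^\partial$ maps $2n$-connectedly to $A$, so this is the space considered in \cite{GRW17}. On free faces, $\sigma$ adds a copy of $S^n\times S^n$ with the structure of a standard hypersurface in $\R^d$. A neighborhood of either core sphere can be isotoped into a hyperplane, so this structure is admissible in the sense of \cite{GRW17}. Write $\cM_\infty(P)$ for the telescope.

\begin{theorem}[{\cite[Theorem 1.5]{GRW17}}]\label{thm:GRW}
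If $\partial P$ and $\cM(P)$ are non-empty, then $\cM_\infty(P)\to\Omega^\partial(P)$ is acyclic.
\end{theorem}

For a space $X$ over $\Omega(P)$, pull back the universal covers of the components of $\Omega(P)$. This gives a principal bundle over $X$ for the abelian group $\Pi=\pi_1\MT\Theta$. Let $h_*(X)$ be its integral homology. Then $X\to\Omega(P)$ is acyclic exactly when it is an $h_*$-isomorphism.

A cobordism $P\to Q$ that preserves goodness gives a map $\cN_\infty(P)\to\cN_\infty(Q)$ over an equivalence $\Omega(P)\to\Omega(Q)$. We call the cobordism a \emph{stable equivalence} if this map is bijective on $h_*$, and a \emph{stable surjection} if it is surjective. Neither notion depends on how the equivalence is lifted to universal covers.

\subsection{Connectivity}

\begin{lemma}\label{lem:exc}
Let $Z'\to Z$ be the homotopy pushout of $Y'\to Y$ along a map $Y'\to Z'$ that is an equivalence on fundamental groupoids. Then $Y'\to Y$ is $k$-connected if and only if $Z'\to Z$ is.
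\end{lemma}
\begin{proof}
Connectivity is detected by fundamental groupoids and relative homology with local coefficients. Apply van Kampen's theorem and excision.
\end{proof}

\begin{lemma}\label{lem:good}
Let $(N;M,P)$ be good.
\begin{enumerate}
\item[(a)] The map $N\to B$ is $n$-connected, and $(N,M)$ is $1$-connected.
\item[(b)] Let $F'$ and $F$ be the homotopy fibres of $M\to A$ and $N\to B$. Then $F'\to F$ is $n$-connected.
\item[(c)] If $P_0$ is a union of components of $P$ and $P_0\cup_{\partial P_0}A\to B$ is $n$-connected, then $(N,M\cup P_0)$ is $n$-connected.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The map $N\to N\cup_MA$ is $n$-connected, hence so is $N\to B$. As $n\geq2$, the map $\pi_1M\to\pi_1N$ is identified with the surjection $\pi_1A\to\pi_1B$.

(b) Both fibres are $(n-1)$-connected, so we need surjectivity on $H_n$. Let $C$ and $G$ be the fibres of $M\to B$ and $A\to B$. The fibre $F\cup_CG$ of $N\cup_MA\to B$ is $n$-connected, so $H_nC\to H_nF\oplus H_nG$ is onto. Since $G$ is connected, the Serre spectral sequence shows that $H_nF'\to H_nC\to H_nG$ is exact. Thus a lift of $(x,0)\in H_nF\oplus H_nG$ comes from $H_nF'$.

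(c) The map $P_0\cup_{\partial P_0}A\to N\cup_MA$ is $n$-connected. It is the pushout of $P_0\cup M\to N$ along the $n$-connected map $P_0\cup M\to P_0\cup_{\partial P_0}A$. Apply Lemma \ref{lem:exc}.
\end{proof}

Consider a neatly embedded disk in a good triad, with boundary in the interior of the fixed face. Its \emph{exterior} is obtained by removing an open tubular neighborhood and declaring the new boundary fixed. If the disk has dimension less than $n$, the inclusion of the exterior is $(n+1)$-connected, so the exterior is good. For $n$-disks we use the next lemma.

\begin{lemma}\label{lem:dual}
Let $N$ be good, and let $G=D^{n+1}\times\mathrm{pt}$ be the cocore of the new summand of $\sigma N$. Let $v\subset\sigma N$ be an $n$-disk as above whose intersection number with $G$ in $\Z[\pi_1N]$ is a unit. Then the exterior $N'$ of $v$ is good.
\end{lemma}
\begin{proof}
Up to homotopy, $\sigma N$ is obtained from $N'$ by attaching one $(n+1)$-cell. By hypothesis $G$ generates $\pi_{n+1}(\sigma N,N')\cong\Z[\pi_1N]$, so we may take this cell to be $G$. Now $\partial G$ lies in the free face and $G$ maps into $A$. Hence $\sigma N\cup A\to B$ factors up to homotopy through a retraction onto $N'\cup A$. A retraction of an $n$-connected map is $(n+1)$-connected, so $N'\cup A\to B$ is $(n+1)$-connected.
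\end{proof}

Any map of an $n$-disk into $N$ acquires this intersection number if we add the core sphere of the new summand. That sphere is null-homotopic in $B$, so the relative homotopy class of the disk in $B$ does not change.

\subsection{A simplicial lemma}

\begin{lemma}\label{lem:simp}\leavevmode
\begin{enumerate}
\item[(a)] Let $Y_\bullet$ be a semi-simplicial set, $X$ a Hausdorff space, and $U_\bullet\subset X\times Y_\bullet$ a levelwise open semi-simplicial subspace. If $|U_\bullet|\to X$ has contractible fibres, then it is a Serre fibration and a weak equivalence.
\item[(b)] Let $X_0$ be Hausdorff, and let $X_p\subset X_0^{p+1}$ be open subsets closed under deleting coordinates. Suppose that for every finite set of simplices, possibly empty, there is a vertex $v$ such that $(\tau,v)$ is a simplex for each $\tau$ in the set. Then $|X_\bullet|$ is weakly contractible.
\end{enumerate}
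\end{lemma}
\begin{proof}
Part (a) is \cite[Proposition 2.8]{GRW18} combined with \cite[Lemma 2.2]{We}. For (b) we use a comparison from \cite{GRW18}. Let $X^\delta_\bullet$ be $X_\bullet$ with the discrete topology. It is contractible, since every finite subcomplex can be coned off. Let $U_{p,q}\subset X_p\times X_q^\delta$ consist of the pairs whose concatenation is a simplex. The fibres of $|U_{p,\bullet}|\to X_p$ are contractible for the same reason. By (a), $|U_{\bullet,\bullet}|\to|X_\bullet|$ is a weak equivalence. Sliding along the concatenated simplices gives a homotopy from this map to one that factors through $|X^\delta_\bullet|$.
\end{proof}

\section{Embeddings and Disjunction}\label{sec:disj}

A \emph{structured embedding} is a codimension zero embedding respecting free faces, together with a homotopy from the pulled back structure to the given one. By isotopy extension, the homotopy fibres of gluing maps are spaces of structured embeddings. When using general position we replace an embedded handle by its core with a framing of the normal bundle. This does not change weak homotopy types.

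\subsection{Disks with free boundary}
Let $\eta=D^n\times D^{n+1}$ and $\partial_0\eta=S^{n-1}\times D^{n+1}$. Fix a structure on $\eta$ that maps all of $\eta$ into $A$. For a good triad $(N;M,P)$ and a finite set $T$, let $E_T(N)$ be the space of structured embeddings
\[
T\times(\eta,\partial_0\eta)\longrightarrow(N,\Int M)
\]
that meet $\partial N$ transversely and only in $T\times\partial_0\eta$.

\begin{proposition}\label{prop:conn}
The space $E_T(N)$ is non-empty and path connected.
\end{proposition}
\begin{proof}
First consider structured immersions. By the Smale--Hirsch theorem, applied to $\partial_0\eta$ and then to $\eta$ relative to $\partial_0\eta$, we may replace them by structured bundle maps that respect the boundary tangent spaces and inward normals. Forgetting this last condition is a map with connected fibres $\operatorname{Map}(S^{n-1},\Omega S^{2n})^T$. What remains, for each element of $T$, is the space of lifts of $(\eta,\partial_0\eta)\to(B,A)$ to $(N,M)$. This is equivalent to the space of maps $(D^n,S^{n-1})\to(F,F')$, which is connected by Lemma \ref{lem:good}(b).

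It now suffices to show that the inclusion of embeddings of the cores into immersions is $1$-connected. A generic immersion is an embedding. A generic regular homotopy is an isotopy on the boundary spheres, and has finitely many crossing changes in the interior. Let $e$ be the immersion at one such crossing.

Join the double point to $M$ by an arc in each of the two sheets, choosing the arcs disjoint in the domain. As $(N,M)$ is $1$-connected, these arcs and an arc in $M$ bound a triangle. Since $d\geq5$ and $2+n<d$, we may take the triangle embedded and otherwise disjoint from the image of $e$. It has a neighborhood $U\times\R^{n-1}\times\R^{n-1}\times\R$, with $U$ open in a half-plane, in which the sheets are
\[
\alpha\times\R^{n-1}\times0\times0\qquad\text{and}\qquad\beta\times0\times\R^{n-1}\times0
\]
for arcs $\alpha,\beta\subset U$ that cross once. There is no framing obstruction to this, because the triangle deformation retracts onto the two original arcs.

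Push the first sheet across the triangle, within the hypersurface where the last coordinate $z$ vanishes. This is the half Whitney trick (compare \cite[Appendix C]{BP}). It gives a regular homotopy $e_u$ from $e_0=e$ to an embedding $e_1$. Choose a compactly supported function $\phi\geq0$ on the first sheet, positive on the support of this move, and put $e_{u,t}=e_u+t\phi\,\partial_z$. This is an embedding whenever $t\neq0$ or $u=1$. So the crossing change $t\mapsto e_{0,t}$ is homotopic, relative to its endpoints, to a path of embeddings.
\end{proof}

This proof does not use $\partial P\neq\emptyset$. From now on we assume it again.

\subsection{Multiple disjunction}
Forgetting handles makes $T\mapsto E_T(N)$, for $T\subset\underline r=\{1,\dots,r\}$, into an $r$-cube. We use two results about cubes.
\begin{itemize}
\item (\cite[Theorem B]{GK}.) In a manifold of dimension $m\geq4$, the cube of spaces of disjoint embeddings of $r\geq2$ compact manifolds, each of handle dimension at most $q$ relative to a part held fixed in the boundary, is $(3-m+r(m-q-2))$-cartesian.
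\item (\cite[Theorem 2.6]{Go}.) Suppose that each $s$-dimensional face of an $r$-cube that contains the terminal vertex is $k(s)$-cartesian, where $s\geq1$ and $k$ is non-decreasing. Then the cube is $(r-1+\min\sum k(s_i))$-cocartesian, the minimum being over partitions $r=\sum s_i$.
\end{itemize}

\begin{proposition}\label{prop:cube}
The $r$-cube $E_\bullet(N)$ is $(r-1+\lceil r/3\rceil)$-cocartesian.
\end{proposition}
\begin{proof}
We first show that the total homotopy fibre at a point of $E_{\underline r}(N)$ is $\max(0,r-3)$-connected. For $r=1$ this is Proposition \ref{prop:conn}.

For $r=2$ we also need $\pi_1E_{\{1,2\}}\to\pi_1E_{\{1\}}\times\pi_1E_{\{2\}}$ to be onto. Put the second handle in a collar of $P$, and push embeddings of the first off that collar. This shows that the image contains the first factor, at one basepoint and hence at all. The same holds for the second factor.

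Let $r\geq3$. The structures contribute a product cube, which does not affect the total fibre. Restriction to $\partial_0\eta$ is a fibration of cubes. The theorem of Goodwillie and Klein applies to its base with $(m,q)=(2n,n-1)$ and to its fibre with $(m,q)=(2n+1,n)$. Both are therefore at least $(r-2)(n-1)$-cartesian, so the total fibre is $(r-3)$-connected.

By induction on $r$, the cube is $k(r)$-cartesian for $k(r)=\max(1,r-2)$. Indeed, the statement for the proper faces expresses $\holim_{T\subsetneq\underline r}E_T(N)$ as a finite tower of fibrations with connected fibres. This space is thus connected, and one total fibre suffices. Since $k(s)\geq s/3$, Goodwillie's theorem completes the proof.
\end{proof}

\subsection{Drilling}
Let $D\subset(P\setminus L)\times(0,1)$ be an embedded copy of $\eta$ that meets $\partial P\times(0,1)$ in $\partial_0\eta$ and maps into $A$. Remove it from $P\times[0,1]$ and declare the new boundary free. We write $\sigma_D$ for this cobordism and for the map that it induces.

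Drilling such a handle out of a good triad preserves goodness. The new free face is obtained by attaching cells of dimension at least $n$ to $M\setminus\partial_0\eta$, which maps $n$-connectedly to $M$. The space $N\cup_MA$ is replaced by $N\cup_{M\cup\eta}A$, which has one more $(n+1)$-cell.

\begin{theorem}\label{thm:drill}
Every $\sigma_D$ is a stable equivalence.
\end{theorem}
\begin{proof}
Let $D_0$ be the handle used to define $\sigma$, and put $D_1=D$. Since $A$ is connected, both can be made into structured embeddings of $\eta$ by homotopies with values in $A$, after reflecting the parametrization if necessary.

Let $\cE_T\to\cN(P)$ be the fibration with fibres $E_T(N)$. Fix a component $C$ of $\cN(P)$, and define a map of $r$-cubes
\begin{equation}\label{eq:cubes}
C\times\{0,1\}^T\longrightarrow\cE_T
\end{equation}
as follows. Given $(N,\epsilon)$, attach the collar $P\times[0,r]$ to $N$ and place $D_{\epsilon_s}$ in $P\times[s-1,s]$ for each $s\in T$. For $\epsilon\in\{0,1\}^r$ this gives a map $f_\epsilon:C\to\cE_{\underline r}$. Let $\rho:\cE_{\underline r}\to\cN(P)$ drill out all the handles. As $\sigma$ and $\sigma_D$ commute up to homotopy,
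\begin{equation}\label{eq:rho}
\rho f_\epsilon\simeq\sigma^{r-|\epsilon|}\sigma_D^{|\epsilon|},\qquad|\epsilon|=\textstyle\sum\epsilon_s .
\end{equation}
Taking $r=1$ and using Proposition \ref{prop:conn} gives $\sigma=\sigma_D$ on $\pi_0$. So $\sigma_D$ is bijective on $\pi_0\cN_\infty(P)$.

Pull back the $\Pi$-cover of $\cN(P)$ to both cubes in \eqref{eq:cubes}, and take $r=3i+1$. By Proposition \ref{prop:cube}, applied fibrewise, the total cofibre of the target has no homology in degree $i+r$. That of the source has homology $h_i(C)$ in this degree. Its iterated connecting homomorphism to $h_i(C\times\{0,1\}^r)$ sends $x$ to $\pm\sum(-1)^{|\epsilon|}x\times\epsilon$. Naturality gives
\[
\sum_\epsilon(-1)^{|\epsilon|}(f_\epsilon)_*x=0\qquad\text{for all }x\in h_i(C).
\]

The map $\rho$ lifts to the covers. To see this, regard the complement of the handles as a triad whose new boundary $R=\underline r\times D^n\times S^n$ is fixed. The forgetful map and $\rho$ each glue on a fixed cobordism $R\to\emptyset$, so their Pontryagin--Thom maps differ by a translation. Two equivariant lifts of a map defined on $C$ differ by an element of $\Pi$. Hence \eqref{eq:rho} gives
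\[
\sum_\epsilon(-1)^{|\epsilon|}u_\epsilon\,\sigma^{r-|\epsilon|}\sigma_D^{|\epsilon|}x=0
\]
for some $u_\epsilon\in\Pi$, and the factors may be reordered at the cost of changing the $u_\epsilon$. With constant coefficients the same argument gives \eqref{eq:intro}.

Every term except the one with $\epsilon=0$ contains $\sigma_D$. Thus $\sigma^rx$ lies in the image of $\sigma_D$, and $\sigma_Dx=0$ implies $\sigma^rx=0$. Together with bijectivity on $\pi_0$, this shows that $\sigma_D$ is bijective on $h_i(\cN_\infty(P))$.
\end{proof}

\begin{corollary}\label{cor:half}
A half-handle of index $n$ is a stable surjection.
\end{corollary}
\begin{proof}
Let it be $P\to Q=P\cup h$. The reversed cobordism $Q\to P$ preserves goodness, as it attaches an $n$-cell to $M$ and an $(n+1)$-cell to $N\cup_MA$. The composite $Q\to P\to Q$ is $\sigma_D$ for $D=h\times[\frac13,\frac23]$.
\end{proof}

\section{Handle Attachments}\label{sec:handles}

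The goal of this section is the following theorem.

\begin{theorem}\label{thm:inv}
Half-handles of index at least $n+1$, and $n$-connected interior cobordisms, are stable equivalences.
\end{theorem}

\subsection{Resolution by parallel cocores}
Let $K:P'\to P$ be a handle or half-handle of index $j\geq n+1$. Then $K$ is the union of a cylinder and $\Delta\times D^j$, where $\dim\Delta=d-j\leq n$. For a handle, $\Delta$ is the cocore and its boundary lies in $P$. For a half-handle, $\Delta$ is the product of the cocore of $h$ with $[0,1]$. One half of its boundary lies in $P$, and the other half is free.

For a compact codimension zero submanifold $Z\subset\Int D^j$, remove $\Delta\times\Int Z$ from $K$ and declare $\Delta\times\partial Z$ fixed. Call the new outgoing face $P_Z$. For $Z\subset Z'$, gluing back $\Delta\times(Z'\setminus\Int Z)$ is a cobordism $P_{Z'}\to P_Z$. A handle of $Z'\setminus\Int Z$ relative to $\partial Z'$ gives an elementary cobordism of the same index, and of the same kind as $K$.

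Choose disjoint balls $b_0,b_1,\ldots$ in $\Int D^j$. For finite $T\subset\mathbb N$, write $P_T$ for the face associated to $\bigcup_{t\in T}b_t$. Each cobordism $P_{\{t\}}\to P$ is a copy of $K$.

\begin{proposition}\label{prop:res}
The map $\hocolim_{T\neq\emptyset}\cN_\infty(P_T)\to\cN_\infty(P)$ is a weak equivalence.
\end{proposition}
\begin{proof}
Regard the stabilizations as attached along $L$, and let $N_\infty$ be the union of the $\sigma^gN$. The homotopy fibre over $N$ is the realization of the following semi-simplicial space. A vertex is a label $t$ and a structured framed embedding of the core of $\Delta\times b_t$ in $N_\infty$, standard along $P$. A simplex is a list of vertices with increasing labels and disjoint cores, whose exterior in $\sigma^gN$ is good for large $g$.

We check the hypothesis of Lemma \ref{lem:simp}(b). Given finitely many simplices, choose $g$ so that they lie in $\sigma^gN$ and have good exteriors there. Choose $t$ larger than all their labels. The maps $M\to A$ and $N\to B$ are $n$-connected and $\dim\Delta\leq n$. So the structure of $\Delta\times b_t$ lifts to $N$ relative to $P$, first on its free boundary and then on its interior. The Smale--Hirsch theorem realizes the lift by a structured immersion. Since $2\dim\Delta<d$, general position makes its core $v$ embedded and disjoint from the given cores.

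It remains to see that removing $v$ keeps the exteriors good. For a half-handle, the new free face maps $n$-connectedly to the old one and $N\cup_MA$ is unchanged. For a handle of index greater than $n+1$, we have $\dim v<n$. For a handle of index $n+1$, we first add to the lift the core sphere of the last summand of $\sigma^{g+1}N$. The cocore of that summand misses all the given simplices, so Lemma \ref{lem:dual} applies to each of their exteriors.
\end{proof}

The poset of non-empty finite subsets of $\mathbb N$ is contractible. Therefore $K$ is a stable equivalence as soon as all the cobordisms
\begin{equation}\label{eq:face}
Y:P_{T\cup\{t\}}\longrightarrow P_T,\qquad T\neq\emptyset,\ t\notin T,
\end{equation}
are stable equivalences.

\subsection{Proof of Theorem \ref{thm:inv}}
In \eqref{eq:face}, join $b_t$ to one of the balls indexed by $T$ by a tube that misses the other balls. Let $Z$ be the union of this tube and the balls indexed by $T\cup\{t\}$. Filling in the tube is an elementary cobordism $Y':P_Z\to P_{T\cup\{t\}}$ of index $j-1$, of the same kind as $K$. The composite $Y\circ Y'$ is a cylinder. Consequently,
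\begin{equation}\label{eq:step}
\text{if $Y'$ is a stable surjection, then $Y$ is a stable equivalence.}
\end{equation}

\emph{Step 1: half-handles.} Starting from Corollary \ref{cor:half}, induction on $j$ using \eqref{eq:step} shows that all half-handles of index $j\geq n+1$ are stable equivalences.

\emph{Step 2: handles of index $n+1$.} Here $Y'$ need not preserve goodness, so we argue differently. Put $R=P_T$. As $Y'$ and $Y$ form a cancelling pair, $Y$ is the exterior in $R\times[0,1]$ of a standard $n$-disk. This disk lies over a ball $U\subset\Int R$ and has its boundary in $U\times0$. We may assume that the structure on $R\times[0,1]$ is a product and that $U$ maps into $A$.

Remove a smaller open ball from $U$, away from the disk. Write $U^\circ$, $R^\circ$ and $Y^\circ$ for the resulting manifolds and cobordism. Filling this ball back in is a half-handle of index $2n\geq n+1$, and it commutes with $Y$. By Step 1 it suffices to treat $Y^\circ$.

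The source of $Y^\circ$ is the union of $R\setminus\Int U$ and $U^\circ\#(S^n\times S^n)$. It is obtained from $R\setminus\Int U$ by attaching two $n$-handles that map into $A$. The corresponding pair of half-handles is a stable surjection $Y''$. The composite $Y^\circ\circ Y''$ is the manifold $Y^\circ$ with $U^\circ\#(S^n\times S^n)$ moved into the free face. Since $U^\circ$ is a collar, this is a cylinder drilled along a disk with free boundary. It is a stable equivalence by Theorem \ref{thm:drill}. Hence so is $Y^\circ$.

\emph{Step 3: handles of higher index.} These follow from Step 2 by induction, using \eqref{eq:step}.

\emph{Step 4: $n$-connected interior cobordisms.} Let $K:P\to Q$ be one. By Wall \cite{W71}, an $r$-connected $d$-dimensional cobordism with $r\leq d-4$ has a handle decomposition without handles of index at most $r$. This applies with $r=n-1$. The exterior of the cores of the $n$-handles is then a cobordism to $Q$ all of whose handles have index at least $n+1$.

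Apply Proposition \ref{prop:conn} to each component of $K$, with its incoming boundary as the free face and with both $A$ and $B$ equal to that component. It shows that the cores are isotopic to standard disks in a collar of $P$. Their exterior is therefore diffeomorphic to $K\circ Y$, where $Y$ is the exterior of the standard disks in the collar. The cobordism $Y$ consists of handles of index $n+1$. By Steps 2 and 3, both $Y$ and $K\circ Y$ are stable equivalences. Hence so is $K$. \qed

\section{Surgery on Morphisms}\label{sec:surgery}

By \cite{GMTW} and \cite[Theorem 3.1]{GRW14}, the Pontryagin--Thom map $B\Cob^\kappa_\theta\to\Omega^{\infty-1}\MT\theta$ is a weak equivalence when $2\kappa\leq d-2$, that is, for $\kappa\leq n-1$. We need one more degree.

\begin{theorem}\label{thm:surgery}
The inclusion $B\Cob^n_\theta\to B\Cob^{n-1}_\theta$ is a weak equivalence.
\end{theorem}

\subsection{Sliced families}
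For a manifold $W$ with a height function, $W|_{[a,b]}$ and $W|_a$ denote the preimages of $[a,b]$ and $a$.

\begin{defn}
Let $X$ be a compact manifold. Choose finitely many compact sets $X_i$ whose interiors cover $X$, and pairwise disjoint compact intervals $J_i$ of positive length. Put $J_x=\bigcup_{x\in X_i}J_i$. Let $H_x$ be its convex hull, and let $H=\{(x,a):a\in H_x\}$.

A \emph{sliced family} consists of these choices, a submersion $\pi:\mathcal W\to X$ with $d$-dimensional fibres $W_x$, a fibrewise $\theta$-structure, and a smooth function $f:\mathcal W\to\R$ such that $(\pi,f)$ is proper over a neighborhood of $H$. Only the germ over $H$ matters.

The family is \emph{regular} if $J_x$ consists of regular values of $f|_{W_x}$ for every $x$. It is \emph{$\kappa$-connected at $x$} if $(W_x|_{[a,b]},W_x|_a)$ is $\kappa$-connected for all regular values $a<b$ in $J_x$.
\end{defn}

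We use the usual models for the nerve (\cite[Section 4]{GMTW}, \cite[Section 2]{GRW14}) in the following form. A $\kappa$-connected sliced family determines a map $X\to B\Cob_\theta^\kappa$, by choosing regular values in $J_x$ locally on $X$ and combining them with a partition of unity. Two choices are joined through their union, compatibly with restriction and with changing $\kappa$. Conversely, every class in $\pi_k(B\Cob^{n-1}_\theta,B\Cob^n_\theta)$ comes from a regular sliced family over $D^k$ that is $(n-1)$-connected everywhere and $n$-connected over $\partial D^k$. To obtain it, represent the class by a smooth family with locally chosen intervals of regular values, and pass to small constant subintervals over a finer cover.

Fix such a family over $X=D^k$. We deform it to an $n$-connected one, keeping the $X_i$ and $J_i$.

\subsection{Surgery data}
A \emph{surgery disk} at $x$ is an embedding $c:D^n\to W_x$ for which $g=f\circ c$ has the following properties:
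\begin{itemize}
\item $g<\min H_x$ on $\partial D^n$;
\item each $a\in J_x$ is a regular value of $g$, and $g^{-1}[a,\infty)$ is a disk or is empty.
\end{itemize}
A finite union $C$ of disjoint surgery disks is a \emph{complete system} if $(W_x|_{[a,b]},W_x|_a\cup C|_{[a,b]})$ is $n$-connected for all $a<b$ in $J_x$.

\begin{lemma}\label{lem:data}
There are finitely many contractible open sets $U_\lambda\subset X$, smooth families $C_\lambda$ of complete systems over them, and smooth functions $\tau_\lambda:X\to[0,1]$ supported in $U_\lambda$, such that:
\begin{enumerate}
\item[(i)] the sets $\tau_\lambda^{-1}(1)$ cover $X$;
\item[(ii)] distinct $C_\lambda$ are disjoint over the intersections of the supports;
\item[(iii)] for each disk of $C_\lambda$ there are constants $m<m'$ with $\max g<m$ and $[\max g,m']\cap J_x=\emptyset$ for all $x\in U_\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
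Fix $x$. The cobordism between two consecutive components of $J_x$ is compact and $(n-1)$-connected relative to its lower end. It therefore becomes $n$-connected relative to the union of that end and finitely many $n$-disks. The lower cobordisms are $(n-1)$-connected too, so the boundary spheres of these disks can be continued downwards by cylinders to just below $H_x$. Since $2n<d$, general position makes the result a complete system, disjoint from any finitely many given ones. We have $J_y\subset J_x$ for $y$ near $x$, so the system extends over a neighborhood of $x$ on which (iii) holds.

Take all such local families as vertices. Over $x$, a set of them spans a simplex if they are defined and pairwise disjoint at $x$. This is an open condition, and we have just shown that every finite subcomplex over $x$ lies in a cone. By Lemma \ref{lem:simp}(a), the resulting space over $X$ has a section. Its barycentric coordinates form a finite partition of unity. Choose the $\tau_\lambda$ with supports in the open sets where these coordinates are positive.
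\end{proof}

\subsection{The surgery move}
Choose thin tubular neighborhoods $D^n\times\R^{n+1}$ of the disks, disjoint as in (ii), with coordinates $(u,v)$. The move along one disk has three stages.

\emph{Stage 0.} Let $\chi(v)$ be a bump function equal to $1$ for $|v|\leq2$ and to $0$ for $|v|\geq3$. Deform $f$ to $f+\chi\cdot(g(u)-f)$ linearly. For a thin enough tube, the derivative in the $u$-direction stays non-zero at heights in $J_x$. So the family stays regular and the systems stay complete. Points near $\partial D^n$ stay below $H_x$ and can be ignored.

\emph{Stage 1.} Enlarge $D^n$ to $S^n$, extending $g$ with values below $H_x$, and enlarge $D^n\times\{|v|<2\}$ accordingly. This does not change the germ over $H$. Let $\beta(v)$ be a smooth radial function with $\beta(0)=1$ that has negative radial derivative for $0<|v|<1$ and vanishes for $|v|\geq1$. On $\cP=S^n\times D^{n+1}$ use the height function
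\[
g(u)+t\beta(v).
\]
Fix $R$ above $m'$ and all the $J_i$. Increase $t$ from $0$ until $g+t>R$ everywhere.

\emph{Stage 2.} The coordinates $u$, $v/|v|$ and height now identify $\cP|_{[m,R]}$ with $S^n\times S^n\times[m,R]$. Fix $w\in S^n$. Replace the part of $\cP$ above $R$ by the trace of surgery on $S^n\times\{w\}$, followed by a half-infinite cylinder. Give this a height function with one critical point, of index $n+1$. Again the germ over $H$ is unchanged. Finally, compose the height function of $\cP$ with an isotopy of $\R$, supported in $(m,\infty)$, that brings the new critical value into $(m,m')$.

To extend the $\theta$-structure, choose a framing of $S^n\times\R^{n+1}$ that is standard on $D^n\times\R^{n+1}$ and extends over the handle of Stage 2. This is possible because the obstruction lies in $\pi_nO(d)$, and changing the framing changes it by an arbitrary element. A $\theta$-structure is now a map to the frame bundle of $\theta^*\gamma$. Such a map extends from the contractible subspace $D^n\times\R^{n+1}$, and does so in families because $U_\lambda$ is contractible.

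\subsection{Proof of Theorem \ref{thm:surgery}}
Parametrize the move by $[0,1]$, making it stationary near the ends of each stage. Over $(x,s)\in X\times[0,1]$, carry out the moves along $C_\lambda$ up to time $s\tau_\lambda(x)$. This is a sliced family. We must show that it is $\kappa$-connected at $(x,s)$ if it is so at $(x,0)$, for $\kappa\leq n$, and that it is $n$-connected at $(x,1)$.

Fix $(x,s)$ and regular values $a<b$ in $J_x$. Let $W'$ be the new cobordism between these levels, and let $W$ be the one obtained by omitting Stages 1 and 2. Let $O\subset W$ be the complement of the open unit tubes of the disks that have finished Stage 0. Then $W'$ is the union of $O$ and the pieces $\cP|_{[a,b]}$, glued along their sides $\{|v|=1\}$. Let $C\subset O$ be any union of parallel cores $g^{-1}[a,b]\times\{w\}$.

Each set $g^{-1}[a,b]$ is empty, a cylinder, or a disk with boundary at level $a$. So $W$ is obtained from $O\cup W|_a$, up to homotopy, by attaching $d$-cells. Also $O|_a\to W|_a$ is an equivalence on fundamental groupoids, as the cores have codimension $n+1\geq3$. By Lemma \ref{lem:exc}, if $(W,W|_a\cup C)$ is $\kappa$-connected then so is $(O,O|_a\cup C)$.

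Next, $\cP|_{[a,b]}$ is $n$-connected relative to the union of $\cP|_a$ and its side. In Stage 1, a disk of dimension at most $n$ can be moved off the submanifold $\{v=0\}$, which has codimension $n+1$. It can then be pushed radially outwards until it reaches height $a$ or the side. In Stage 2 the piece is one of these, or one of these with an $(n+1)$-handle attached, or a cylinder. Thus $(W',O\cup W'|_a)$ is $n$-connected, and so
\begin{equation}\label{eq:pres}
(W,W|_a\cup C)\text{ is $\kappa$-connected}\ \Longrightarrow\ (W',W'|_a\cup C)\text{ is $\kappa$-connected}.
\end{equation}
Taking $C=\emptyset$ proves the first assertion.

For $s=1$, choose $\lambda$ with $\tau_\lambda(x)=1$ and let $C$ consist of the parallel cores of $C_\lambda$. By \eqref{eq:pres}, the pair $(W',W'|_a\cup C)$ is $n$-connected. It remains to compress $C$ into $W'|_a$ relative to $C|_a$. This is clear for the cylinders. A disk component has $a<\max g<b$, so by Lemma \ref{lem:data}(iii) the handle of Stage 2 lies in $W'$. The union of this disk with $\{g\leq a\}\times\{w\}\subset\cP|_a$ is a sphere homotopic to the attaching sphere of that handle. It is therefore null-homotopic in $W'$, and the disk compresses. \qed

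\section{Group Completion}\label{sec:completion}

\subsection{A homology fibration}
The category $\Cob_\theta^n$ acts on the spaces $\cN_\infty(P\sqcup Q)$ by gluing along the closed manifold $Q$. Set
\[
\cG(P)=\hocolim_{Q\in\Cob^n_\theta}\cN_\infty(P\sqcup Q).
\]
Passing to the free face gives $\cG(P)\to\cM_\infty(P)\to\Omega^\partial(P)$. By \eqref{eq:fibre}, this composite lies over the map $B\Cob_\theta^n\to\Omega^{\infty-1}\MT\theta$, which is a weak equivalence by Theorem \ref{thm:surgery}. For a space $X$ over $\Omega^\partial(P)$, let $X^\flat$ be its homotopy pullback to $\Omega(P)$. Thus $\cG(P)^\flat$ is the homotopy fibre of $\cG(P)\to B\Cob^n_\theta$ over $\emptyset$. The map of Theorem C factors as
\begin{equation}\label{eq:three}
\cN_\infty(P)\longrightarrow\cG(P)^\flat\longrightarrow\cM_\infty(P)^\flat\longrightarrow\Omega(P).
\end{equation}

\begin{lemma}\label{lem:outer}
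The first and third maps in \eqref{eq:three} are $h_*$-isomorphisms.
\end{lemma}
\begin{proof}
The third is a homotopy pullback of the acyclic map of Theorem \ref{thm:GRW}, so it is acyclic.

The space $\cG(P)^\flat$ is the homotopy colimit of the $\cN_\infty(P\sqcup Q)$ over the $\infty$-category of objects $Q$ with a path to $\emptyset$ in $B\Cob^n_\theta$. This category has contractible classifying space. The path identifies $\Omega(P\sqcup Q)$ with $\Omega(P)$, so the chain complexes of the $\Pi$-covers form a functor on it. By Theorem \ref{thm:inv}, this functor sends every morphism to a quasi-isomorphism. Its homotopy colimit is therefore its value at $\emptyset$.
\end{proof}

To treat the middle map, let $\cN'(P;Q)$ be the moduli space of structured triads $(N;M,P\sqcup Q)$ for which $M\to A$ and the pair $(N,M\cup P)$ are $n$-connected. Form $\cG'(P)$ from these spaces as we formed $\cG(P)$. The homotopy fibre of $\cN'(P;Q)\to\cM(P)$ over $M$ is the morphism space $\Cob_\theta^n(M\cup P,Q)$. A representable functor has contractible homotopy colimit, so
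\begin{equation}\label{eq:rep}
\cG'(P)\xrightarrow{\ \simeq\ }\cM_\infty(P).
\end{equation}
If $A=B$ and $P=D^{2n}$, then $\cN'(P;Q)=\cN(P\sqcup Q)$, and Theorem C follows at once. In general we first change $P$.

\begin{lemma}\label{lem:K}
Under the hypotheses of Theorem C, there is a cobordism $K:P_0\to P$ such that:
\begin{enumerate}
\item[(i)] $P_0\cup_{\partial P_0}A\to B$ is $n$-connected;
\item[(ii)] $K$ is good as a triad with fixed face $P_0\sqcup P$;
\item[(iii)] $K$ is a composite of half-handles of index at least $n$ and an $n$-connected interior cobordism.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a good triad $(N;M,P)$ and triangulate the complement of an open collar of $P$. Take the $n$-skeleton and omit the open $n$-simplices that lie in $M$. Let $X$ be a regular neighborhood of this complex, and put $X_0=X\cap M$. Then $X_0$ has handles of index less than $n$, and $X$ is built from a collar on $X_0$ with handles of index at most $n$. As $X\cup M\to N$ is $n$-connected, so is $X\cup_{X_0}A\to B$.

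Remove $X$ from $N$ in steps, declaring the new boundary fixed. Removing the collar preserves goodness, because $M$ is obtained from $M\setminus X_0$ by attaching cells of dimension at least $n+1$. So does removing the handles of index less than $n$. Before removing each $n$-handle, stabilize once and add the new core sphere to the core of the handle. By Lemma \ref{lem:dual} goodness is again preserved, and the map $X\cup_{X_0}A\to B$ is unchanged up to homotopy. Let $K$ be the final exterior and $P_0$ the frontier of $X$. This gives (ii).

The pair $(X,\partial X)$ is $n$-connected and $\partial X=P_0\cup X_0$, which gives (i).

The free face $K_0$ of $K$ has handles of index at least $n$ relative to $\partial P_0$. These give half-handles from $P_0$ to $P_0\cup K_0$, which by general position avoid a strip ending at $L$. The rest of $K$ is an interior cobordism $P_0\cup K_0\to P$. It is $n$-connected by Lemma \ref{lem:good}(c).
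\end{proof}

\subsection{Proof of Theorem C}
Choose $K:P_0\to P$ as in Lemma \ref{lem:K}. By (i) and Lemma \ref{lem:good}(c), we have $\cN(P_0\sqcup Q)\subset\cN'(P_0;Q)$.

Gluing on $K$ sends all of $\cN'(P_0;Q)$ into $\cN(P\sqcup Q)$. Indeed, the free face only gains handles of index at least $n$. Moreover $K\cup A\to(N\cup K)\cup A$ is a pushout of the $n$-connected map $M\cup P_0\to N$, so (ii) implies that $(N\cup K)\cup A\to B$ is $(n+1)$-connected.

Identifying the path spaces of $P_0$ and $P$ by means of $K$, we obtain maps
\[
\cG(P_0)^\flat\xrightarrow{\ a\ }\cG'(P_0)^\flat\xrightarrow{\ b\ }\cG(P)^\flat\xrightarrow{\ c\ }\cM_\infty(P)^\flat .
\]
By (iii), Corollary \ref{cor:half} and Theorem \ref{thm:inv}, the cobordism $K$ is a stable surjection. In particular $\cN(P_0)\neq\emptyset$, and Lemma \ref{lem:outer} shows that $ba$ is surjective on $h_*$. By \eqref{eq:rep} and Theorem \ref{thm:GRW}, both $\cG'(P_0)^\flat$ and $\cM_\infty(P)^\flat$ map acyclically to $\Omega(P)$, so $cb$ is bijective on $h_*$. Hence $b$ is bijective on $h_*$, and so is $c$. All three maps in \eqref{eq:three} are thus $h_*$-isomorphisms. \qed

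\subsection{Proofs of Theorems A* and A and of Corollary D}

\begin{lemma}\label{lem:frame}
If $B$ is $n$-connected, then $\BDiff_\theta(V_g^{d},D^{2n})$ is path connected.
\end{lemma}
\begin{proof}
Let $\mathrm{Fr}$ be the frame bundle of $\theta^*\gamma$. A framing of $V^d_g$ identifies the homotopy classes of structures with $\pi_n(\mathrm{Fr})^g$. The maps $\pi_nO(n+1)\to\pi_nO(d)\to\pi_n\mathrm{Fr}$ are onto. A class $\phi\in\pi_nO(n+1)$ is realized by the diffeomorphism $(v,u)\mapsto(\phi(u)v,u)$ of a summand $D^{n+1}\times S^n$. So the diffeomorphism group acts transitively on homotopy classes of structures.
\end{proof}

\begin{proof}[Proof of Theorems A* and A]
Take $A=B$ and $P=D^{2n}$. As $B$ is $n$-connected, every structure on $V^d_g$ is good. By Lemma \ref{lem:frame}, the telescope in Theorem A* is a path component of $\cN_\infty(P)$. Theorem A* now follows from Theorem C and $\MT\Theta\simeq\Sigma^\infty B_+$.

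For $B=BO(d)\langle n\rangle$, the fibre of $\theta$ has no homotopy in degrees at least $n$. The pair $(V^d_g,D^{2n})$ has only $n$-cells, so its space of structures is contractible. This gives Theorem A.
\end{proof}

\begin{proof}[Proof of Corollary D]
The pair $(B,A)$ satisfies the hypotheses of Theorem C, and $N$ is good. Moore--Postnikov factorizations are unique up to contractible choice. Applying this first to the free face and then to the pushout, we see that the space of good structures on any triad, relative to $P$, is empty or a homotopy torsor for $\Aut_P(\Theta)$. Hence $\cN(P)\hq\Aut_P(\Theta)$ is the disjoint union of the spaces $\BDiff(N',P)$ over the triads $N'$ that admit a good structure.

The structure on the cobordism $\sigma$ factors through $P$, so the map of Theorem C is equivariant. Passing to homotopy orbits does not change its homotopy fibres, and so preserves acyclicity. Restrict to the component of $N$.
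\end{proof}

\subsection{The hypotheses of Theorem C}

\begin{proposition}\label{prop:sharp}
The map of Theorem C can fail to be injective on $\pi_0$ if $n=1$. For each $n\geq2$, it can also fail to be injective on $\pi_0$ if $A$ and $B$ are connected but $(B,A)$ is not $1$-connected.
\end{proposition}
\begin{proof}
Two triads have the same image in $\pi_0\Omega(P)$ if they become equivalent after gluing on the same cobordism.

For $n=1$ take $A=B=BSO(3)$. Let $N$ be the exterior of an arc in $D^3$, with the annulus around the arc as fixed face. It is good, since a meridian normally generates $\pi_1N$. Gluing the tube back gives $D^3$ for every arc. However, $\pi_1(N\natural V_g^3)$ is free for the trivial arc and is never free for a trefoil arc.

For $n\geq2$ take $A=\mathrm{pt}$ and $B=S^1$, with $\theta$ constant. Frame $X=S^1\times S^{2n}$. For $k=0,1$, embed $V_2^d$ in $X$ so that its two core spheres form a standard Hopf link in a ball, while the connecting $1$-handle winds $k$ times around $S^1$. Let $N_k$ be the complement of the interior, with a boundary disk as fixed face. Deform the projection $X\to S^1$ to be constant on $V^d_2$. Then $N_k$ is good: its free face $M$ is $(n-1)$-connected, and $N_k/M$ maps $2n$-connectedly to $X/V^d_2\simeq X\vee S^{n+1}\vee S^{n+1}$. By Lemma \ref{lem:frame} we may assume that the two embeddings induce the same framing of $V^d_2$. So $N_0$ and $N_1$ have the same image.

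The module $\pi_nN_k$ is free over $\Z[t^{\pm1}]$ on the meridians $\mu_1,\mu_2$. The two longitudes map to $\pm t^k\mu_2$ and $\pm t^{-k}\mu_1$. After $g$ stabilizations, the kernel of $\pi_nM\to\pi_nN_k$ therefore has rank $g+2$ for $k=0$ and rank $g$ for $k=1$. The two triads never become diffeomorphic.
\end{proof}

\section{Instability in Dimension Five}\label{sec:unstable}

Write $V_g=V_g^5$ and $W_g=\partial V_g=(S^2\times S^2)^{\#g}$. The product of two reflections is an orientation preserving diffeomorphism of $D^3\times S^2$. Isotope it to a diffeomorphism $\varphi$ that fixes a half-ball. It acts by $-1$ on $H_2(S^2\times S^2)$. For a closed $4$-manifold $Y$, copies of $\varphi|_{S^2\times S^2}$ on the $k$ summands give commuting diffeomorphisms of $Y\#W_k$. Let $E_k(Y)\to T^k$ be their multiple mapping torus.

We use the following results of Konno and Lin on their half-total Seiberg--Witten class (\cite{KL}; see also \cite[Section 2]{Ko}).

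\begin{theorem}[Konno--Lin]\label{thm:KL}
Let $k\geq1$. For a closed oriented $4$-manifold $X$ with $b^+(X)\geq k+2$, there is a class $\mathbb{SW}^k\in H^k(\BDiff^+(X);\Z/2)$. These classes have the following properties.
\begin{enumerate}
\item[(i)] For large $g$, the class vanishes on every $W_g$-bundle obtained from a $W_{g-k-1}$-bundle by fibrewise connected sum with $W_{k+1}$ along a trivialized disk bundle.
\item[(ii)] For infinitely many $h$ there is a closed simply connected $4$-manifold $Y$ with $Y\#W_1\cong W_{h+1}$ and $\langle\mathbb{SW}^k(E_k(Y)),[T^k]\rangle\neq0$.
\end{enumerate}
\end{theorem}

We show that these bundles bound bundles of standard handlebodies.

\begin{lemma}\label{lem:fill}
If $Y\#W_1\cong W_{h+1}$, then $Y$ bounds a $5$-manifold $V'$ with $V'\natural V_1\cong V_{h+1}$.
\end{lemma}
\begin{proof}
Let $\Sigma\subset Y\#W_1\cong\partial V_{h+1}$ be a factor sphere of $W_1$, so that surgery on $\Sigma$ gives $Y$. Let $\Sigma_0=\mathrm{pt}\times S^2$ lie in the boundary of a summand $D^3\times S^2$ of $V_{h+1}$. Each sphere belongs to a hyperbolic pair whose orthogonal complement is even, unimodular and of signature zero. So an isometry of the intersection form takes $[\Sigma]$ to $[\Sigma_0]$. By Wall \cite{W64}, every such isometry is induced by a diffeomorphism of $W_{h+1}$. We may therefore assume that $[\Sigma]=[\Sigma_0]$. Let $V'$ be $V_{h+1}$ with a $3$-handle attached along $\Sigma$. The framing is unique, and $\partial V'\cong Y$.

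Both spheres have geometric duals, so their complements are simply connected. Their common class is not characteristic. By \cite{AKMRS}, two homologous spheres with these properties become isotopic after one connected sum with $S^2\times S^2$. Thus $V'\natural V_1$ is $V_{h+2}$ with a $3$-handle attached along $\Sigma_0$. This handle cancels a $2$-handle, leaving $V_{h+1}$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Put $G_g=H_k(\BDiff(V_g,D^4);\Z)$. Choose $Y$ as in Theorem \ref{thm:KL}(ii) with $h$ large, choose $V'$ as in Lemma \ref{lem:fill}, and set $g=h+k$. Copies of $\varphi$ give $k$ commuting diffeomorphisms of $V'\natural V_k\cong V_g$ that fix a neighborhood of a boundary disk. They define a map $T^k\to\BDiff(V_g,D^4)$ whose boundary bundle is $E_k(Y)$. By Theorem \ref{thm:KL}, the image of $[T^k]$ is not in the image of $G_{g-k-1}\to G_g$.

By Theorem A, the colimit $G_\infty$ is $H_k(Q_0BSpin(5)_+;\Z)$, which is finitely generated. So $G_{g-k-1}\to G_\infty$ is onto for all large $g$. For infinitely many $g$, the map $G_g\to G_\infty$ is therefore surjective but not injective. A surjection between isomorphic finitely generated abelian groups is injective, so $G_g\not\cong G_\infty$.
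\end{proof}

\end{document}
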